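\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Proof}{\noindent{\sc Proof.\ }}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\Or}{{\bf O}}
\newcommand{\Y}{{\cal Y}}
\newcommand{\gr}{{\rm gr}}
\newcommand{\OC}{O{\bf C}}
\newcommand{\OB}{O{\bf B}}
\renewcommand{\thesubsection}{\thesection.\alph{subsection}}

\begin{document}
\title{Twists of symmetric bundles by $p$-adic representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\bigskip
\noindent{\bf\Large Introduction}
\addcontentsline{toc}{section}{Introduction}
\medskip

\noindent{\it Twists by finite groups.}
We write $H^*(Y)$ for \'etale cohomology with coefficients in $\Z/2\Z$. A symmetric bundle $E$ on $Y$ has a total Hasse-Witt class
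$w_t(E)=1+w_1(E)t+w_2(E)t^2+\cdots$ in $H^*(Y)[[t]]$, see \cite{J1}.
Let $(V,q)$ be a quadratic space and let $\rho$ be a representation in $\Or(V)$ of the group of a finite Galois covering of $Y$ with odd ramification. Out of these one builds a symmetric bundle $V_\rho$, the Fr\"ohlich twist, which satisfies
$$
w_2(V_\rho)=w_2(V)+w_1(V)w_1(\rho)+w_2(\rho)+sp_2(\rho)+R(\rho)\ .
$$
Here the $w_i(\rho)$ are Stiefel-Whitney classes, $sp_2(\rho)$ is the spinor class and $R(\rho)$ is a ramification divisor. Over a field the formula is due to Serre \cite{Se1} and Fr\"ohlich \cite{F}, and Jardine \cite{J2} extended it to all degrees. Ramified coverings were first treated in \cite{Se2} and \cite{EKV}. The formula for a general $\rho$ was proved, after a base change of odd degree, by Cassou-Nogu\`es, Erez and Taylor \cite{CNET}.

Most orthogonal representations met in geometry have infinite image. Saito \cite{Sa1} found a version of the formula for $p$-adic representations of the Galois group of a $p$-adic field; see also Cassou-Nogu\`es and Morin \cite{CNM}. These results concern degree two over a point. The introduction of \cite{CNET} suggests that Saito's work and the geometric formula belong to one theory. We establish such a theory for varieties over $p$-adic fields. It allows infinite monodromy and infinite ramification, in every dimension and every degree. For odd $p$ the classical formula survives unchanged, and it expresses all the Hasse-Witt classes of a de Rham bundle by means of a finite covering.
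\medskip

\noindent{\it Twists by $p$-adic representations.}
Let $K$ be a finite extension of $\Q_p$, let $Y$ be a smooth connected $K$-variety, let $b=b_1+\cdots+b_m$ be a divisor with simple normal crossings and put $U=Y\setminus b$. Let $(V,q)$ be a quadratic space over $K$ and let
$$
\rho:\pi_1(U)\rightarrow \Or(V)(K)
$$
be continuous. We say that $\rho$ has {\it odd ramification} if the image of inertia along each $b_h$ is a profinite group of odd order. Local monodromy is quasi-unipotent, so this means that its eigenvalues have odd order and, if $p=2$, that it is finite. We fix odd integers $e_h$ such that the $e_h$-th power of the monodromy along $b_h$ is unipotent.

Suppose that $\rho$ is de Rham. By \cite{LZ} and \cite{DLLZ1} it gives rise to an algebraic symmetric bundle $D(\rho)$ on $U$, with a regular connection and a Hodge filtration.

\begin{defn}\label{def}
The twist $V_\rho$ is the extension of $D(\rho)$ to $Y$ on which the connection has logarithmic poles, with residues whose eigenvalues lie in $(-\frac12,\frac12)$.
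\end{defn}

\noindent It is a symmetric bundle. When $\rho$ has finite image it is the twist of \cite{CNET}, constructed there from the square root of the inverse different (Sect.~2.a).
\medskip

\noindent{\it Invariants of a compact group.}
To a compact subgroup $\Gamma$ of $\Or(V)(K)$ we attach in Sect.~1.c a universal class $\varphi_t$ with coefficients in
$H^*(K)\otimes H^*(\Gamma)$, where $H^*(\Gamma)$ is continuous cohomology. Its component in $H^*(\Gamma)$ is the {\it total Stiefel-Whitney class} $w_t$. Following Jardine, the {\it total spinor class} is $sp_t=w_t(V)w_t\varphi_t^{-1}$.

There is a $\Gamma$-stable lattice $\Lambda$ with $\varpi\Lambda^\vee\subset\Lambda\subset\Lambda^\vee$, where $\varpi$ is a uniformiser; any maximal stable integral lattice will do. For odd $p$ its stabiliser $\Gamma_\Lambda$ maps onto the finite group
$$
\overline\Gamma=\Or(\Lambda/\varpi\Lambda^\vee)\times\Or(\Lambda^\vee/\Lambda)\ ,
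$$
with pro-$p$ kernel. The next result makes the classes explicit.

\begin{prop}\label{univ}
\begin{itemize}
\item[i)] The class $w_1$ is the determinant, and $w_2$ is the class of the extension of $\Gamma$ induced by the Clifford covering $\widetilde\Or(V)(\overline K)$. We have $sp_1=0$, and $sp_2\in H^1(K)\otimes H^1(\Gamma)$ is the spinor norm $\Gamma\to K^\times/K^{\times2}$.
\item[ii)] If $p$ is odd, $\varphi_t$ is inflated from $H^*(K)\otimes H^*(\overline\Gamma)$. It is characterised by its restrictions to the elementary abelian $2$-subgroups of $\Gamma_\Lambda$. If such a subgroup acts on an orthogonal basis $(v_i)$ by characters $x_i$, the restriction is
$\prod_i\bigl(1+((q(v_i))+x_i)t\bigr)$.
\end{itemize}
\end{prop}

\noindent If $\rho$ has odd ramification, these classes pull back to classes $w_t(\rho)$ and $sp_t(\rho)$ on the whole of $Y$ (Sect.~3.a). For odd $p$ they depend only on $(V,\Lambda)$ and on the finite covering defined by the reduction $\overline\rho:\pi_1(U)\to\overline\Gamma$.
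\medskip

\noindent{\it The ramification and Hodge invariants.}
Let $d_k^{(h)}$ be the multiplicity of $k/e_h$ as an eigenvalue of the residue of $V_\rho$ along $b_h$. As in \cite{CNET} we put
$$
R(\rho)=\sum_h d^{(h)}b_h\in H^2(Y)\ ,\qquad d^{(h)}=\sum_{0<k<e_h/2}k\,d^{(h)}_k\ .
$$
In Sect.~2.b we define a total class $R_t(\rho)=1+R(\rho)t^2+\cdots$, which equals $1$ when the local monodromy is unipotent.

The Hodge filtration contributes only for $p=2$. Let $c\in H^2(K)$ be $0$ if $p$ is odd and $(2)\cup(5)$ if $p=2$. Let $\gr^j$ be the graded pieces of the Hodge filtration, extended over the boundary as in Sect.~2.a. Let $s_k$ be the $k$-th power sum of the Chern roots of $\bigoplus_{j>0,\ j\ {\rm odd}}\gr^j$, so that $s_0$ is its rank. We put
$$
h_t(\rho)=1+c\sum_{k\ge0}s_k\,t^{2k+2}\ .
$$

\noindent{\it Invariants of the twist.} Our main result is the following.

\begin{thm}\label{main}
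Let $\rho$ be de Rham with odd ramification. Then in $H^*(Y)[[t]]$
$$
w_t(V_\rho)\,sp_t(\rho)=w_t(V)\,w_t(\rho)\,R_t(\rho)\,h_t(\rho)\ .
$$
In particular:
\begin{itemize}
\item[i)] $w_1(V_\rho)=w_1(V)+w_1(\rho)$.
\item[ii)] $w_2(V_\rho)=w_2(V)+w_1(V)w_1(\rho)+w_2(\rho)+sp_2(\rho)+R(\rho)+s_0c$.
\end{itemize}
\end{thm}

\noindent No motive is required, and no assumption is made on the reduction of $Y$. For odd $p$ the theorem applies to each even-degree primitive cohomology group of a semistable projective family, taken separately. It also applies to orthogonal automorphic local systems on smooth toroidal compactifications of Shimura varieties of any type, at neat level (\cite{LZ}, Thm.~1.2; \cite{DLLZ1}, Thm.~1.5).

The original purpose of the formula was to compute obstructions to embedding problems. We can now do this for orthogonal groups over finite fields, whose natural representations do not in general lift to representations of finite image.

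\begin{cor}\label{embed}
In Thm.~\ref{main} let $p$ be odd and $\Lambda=\Lambda^\vee$. Suppose that $\overline\rho$ takes values in the image of the spin group of $\Lambda/\varpi\Lambda$. Then the class of this double covering pulls back to $w_2(V_\rho)+w_2(V)+R(\rho)$ in $H^2(Y)$.
\end{cor}

\noindent{\it The forms themselves.}
For odd $p$ we call two representations {\it congruent} if they take values in the same $\Gamma_\Lambda$ and have the same reduction in $\overline\Gamma$. Hasse-Witt classes do not classify quadratic forms, even over the function field of a $p$-adic curve. Nevertheless we have:

\begin{thm}\label{isom}
Let $p$ be odd and let $\rho$ and $\rho'$ be congruent de Rham representations of $\pi_1(U)$, with arbitrary ramification and arbitrary Hodge numbers.
\begin{itemize}
\item[i)] $D(\rho)$ and $D(\rho')$ are isometric over the completed residue field of every point of the Berkovich space of $U$.
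\item[ii)] If $U$ is a curve, they are isometric over $K(U)$. In particular, over some extension of $K(U)$ of odd degree, $D(\rho)$ is the Fr\"ohlich twist of $V$ by a finite $2$-group.
\end{itemize}
\end{thm}

\noindent Finally, the de Rham hypothesis serves only to produce a twist defined over $K$. Let $K_c$ be the completed cyclotomic $\Z_p$-extension of $K$. For odd $p$ and any continuous $\rho$, the $p$-adic Simpson correspondence of \cite{LZ} gives a symmetric bundle $H_\rho$ on $U^{an}_{K_c}$ (Sect.~5).

\begin{thm}\label{all}
Let $p$ be odd and let $\rho$ be any continuous orthogonal representation of $\pi_1(U)$. Then $H^*(U)$ embeds in $H^*(U^{an}_{K_c})$, and in the latter ring
$w_t(H_\rho)\,sp_t(\rho)=w_t(V)\,w_t(\rho)$.
\end{thm}

\noindent{\it Method and related work.}
An infinite representation has a twist in Fr\"ohlich's sense, provided that one allows bundles for Scholze's $v$-topology. Such bundles still have Hasse-Witt classes. This twist carries the Hodge-Tate filtration, the de Rham bundle carries the Hodge filtration, and the graded pieces agree up to Tate twists. The main lemma on metabolic bundles then compares the two. To keep track of the boundary we work on a root stack of infinite odd order, which has the same cohomology as $Y$.

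The Hodge-Tate filtration and the description of its graded pieces are due to Scholze \cite{Sc1} and Caraiani and Scholze \cite{CS}. The logarithmic theory is due to Diao, Lan, Liu and Zhu; see also \cite{RC}. The use of Chern classes of $v$-bundles to compare a local system with its Hodge bundles occurs, with $p$-adic coefficients, in work of L.~Pan and A.~Petrov. The universal approach to twisting comes from \cite{J1} and \cite{CNCMT}. Treating the boundary one component at a time comes from \cite{CNET}.

Our method needs the base field and the coefficients to have the same residue characteristic. We do not obtain the corresponding formula over a number field, or for $\ell$-adic coefficients with $\ell\ne p$. In particular our theorem does not contain the conjecture of \cite{Sa2}, which concerns total cohomology over an arbitrary field.

\section{Symmetric bundles on $v$-stacks}

\subsection{Hasse-Witt classes}

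We work on the site of perfectoid spaces over $K$ with the $v$-topology \cite{Sc2}. Its structure sheaf is denoted by $O$, and its final sheaf by ${\rm Spd}\,K$. On a perfectoid space, locally free $O$-modules of finite rank are the usual vector bundles (\cite{SW}, Lemma~17.1.8).

A $K$-scheme $X$ of finite type defines a sheaf $X^\diamond$, and
$$
H^*(X)=H^*(X^{an})=H^*(X^\diamond)\ .
$$
The first equality is the comparison theorem of \cite{Be}, which allows $p$-torsion because $K$ has characteristic $0$. The second is \cite{Sc2}, Props.~14.7, 14.8 and Lemma~15.6. For a linear algebraic group $G$ we apply this to the simplicial scheme $G^\bullet$ and obtain $H^*(BG)=H^*(BG^\diamond)$.

A symmetric bundle of rank $n$ on a $v$-stack $Z$ is a map $Z\to B\Or(n)^\diamond$. We define its Hasse-Witt classes in $H^*(Z)$ by pulling back the universal classes of \cite{J1}. Chern classes modulo $2$ are defined in the same way. For bundles of algebraic origin these are the pull-backs of the usual classes.

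\subsection{The main lemma}

For a bundle $W$ of rank $n$ put
$$
d_t(W)=\sum_i(1+(-1)t)^{n-i}c_i(W)t^{2i}\ ,
$$
where $(-1)\in H^1(K)$. This class is multiplicative in exact sequences, and $d_t(W^\vee)=d_t(W)$.

\begin{lemma}\label{ML}
On a $v$-stack or an algebraic stack over $K$, the class $w_t$ is multiplicative for orthogonal sums. Moreover:
\begin{itemize}
\item[i)] If $E$ has a lagrangian $W$, then $w_t(E)=d_t(W)$.
\item[ii)] If $W$ is a totally isotropic sub-bundle of $E$, then $w_t(E)=w_t(W^\perp/W)\,d_t(W)$.
\end{itemize}
\end{lemma}

\Proof On schemes, multiplicativity is in \cite{J1}, and (i) is \cite{EKV}, Prop.~5.5. The data in each assertion are classified by $BG$ for a linear algebraic group $G$. In any given range of degrees, $H^*(BG)$ embeds in the cohomology of the free quotient of an open subset of a representation, which is a scheme. So the identities hold on $BG$, hence everywhere.

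For (ii) put $E'=W^\perp/W$. Then $W^\perp$ is a lagrangian of $E\perp-E'$, and the diagonal is a lagrangian of $E'\perp-E'$. Thus $w_t(E)w_t(-E')=d_t(W)d_t(E')$ and $w_t(E')w_t(-E')=d_t(E')$, and we divide.

\subsection{Proof of Proposition~\ref{univ}}

Let $\Gamma\subset\Or(V)(K)$ be compact and let $B_\Gamma=[{\rm Spd}\,K/\Gamma]$ be the $v$-stack of $\Gamma$-torsors. Let $C$ be the completion of $\overline K$. Then ${\rm Spa}\,C\to B_\Gamma$ is a torsor under $G_K\times\Gamma$, so
$$
H^*(B_\Gamma)=H^*(G_K\times\Gamma)=H^*(K)\otimes H^*(\Gamma)\ .
$$
The inclusion of $\Gamma$ is continuous, so it gives a map $B_\Gamma\to B\Or(V)^\diamond$, that is, a symmetric bundle on $B_\Gamma$. We let $\varphi_t$ be its total Hasse-Witt class. This is compatible with restriction to subgroups. If $\Gamma$ is finite, the bundle is the universal Fr\"ohlich twist.

\medskip
\noindent(i) By \cite{CNET}, Thm.~0.2, applied to $B\Or(V)$ as in Lemma~\ref{ML},
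$$
\varphi_1=w_1(V)+\det\ ,\qquad \varphi_2=w_2(V)+w_1(V)\det+\,\delta^2\ ,
$$
where $\delta^2$ is the obstruction to lifting to $\widetilde\Or(V)$. On $B_\Gamma$ this obstruction is the class of the extension $\widetilde\Gamma\rtimes G_K$ of $\Gamma\times G_K$, where $\widetilde\Gamma$ is the inverse image of $\Gamma$ in $\widetilde\Or(V)(\overline K)$. If $\gamma\in\Gamma$ has spinor norm $a$, then $\sigma\in G_K$ multiplies a lift of $\gamma$ by $\sigma(\sqrt a)/\sqrt a$. Hence $\delta^2$ is the sum of the class of $\widetilde\Gamma$ and of the spinor norm. This proves (i).

\medskip
\noindent(ii) We may take $\Gamma=\Gamma_\Lambda$. As $p$ is odd, inflation $H^*(\overline\Gamma)\to H^*(\Gamma_\Lambda)$ is bijective, and the two groups have isomorphic Sylow $2$-subgroups. By \cite{CF} these are products of groups of order $2$ and of iterated wreath products of dihedral $2$-groups with $\Z/2\Z$. The cohomology of a dihedral $2$-group is detected on elementary abelian subgroups. This property passes to products and to such wreath products (\cite{Q}, Sect.~3). So $\varphi_t$ is determined by the stated restrictions.

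On an elementary abelian subgroup the universal twist is the orthogonal sum of the twists of the lines $Kv_i$. The twist of $Kv_i$ has first class $(q(v_i))+x_i$, which gives the formula.

\section{The twist}

\subsection{The bundle}

For $n\ge0$ let $\Y_n$ be the stack obtained from $Y$ by extracting a root of order $e_hp^n$ of each $b_h$. If $p=2$ we extract only the roots of order $e_h$, so that $\Y_n=\Y_0$. We denote by $\beta_h$ the root divisor on $\Y_0$, so that $b_h=e_h\beta_h$. All stabilisers have odd order. Therefore $H^*(Y)=H^*(\Y_n)$, and $\beta_h=b_h$ in this ring.

We recall what we need from \cite{DLLZ1}. Let $Y'$ be a smooth $K$-variety and $b'$ a divisor with simple normal crossings. Let $L$ be a de Rham $p$-adic local system on $Y'\setminus b'$ with unipotent monodromy along $b'$.
\begin{itemize}
\item[(A)] The algebraic connection attached to $L$ is regular, and has a logarithmic extension $\overline D(L)$ to $Y'$ with nilpotent residues. The Hodge filtration extends by sub-bundles, and $\overline D$ is a tensor functor to filtered bundles (Thms.~1.1, 1.7 and 3.2.12).
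\item[(B)] On the pro-Kummer \'etale site of $Y'^{an}$ there is a filtered sheaf of rings with logarithmic connection $\OB=\OB_{\rm dR,log}$. The analytification of $\overline D(L)$, with its filtration and connection, is the direct image of $\widehat L\otimes\OB$ (Thm.~3.2.7).
\item[(C)] Put $\OC=\gr^0\OB$. Then $\gr^j\OB=\OC(j)$, and the complex $\OC\otimes\Omega^\bullet(\log b')(-\bullet)$ is a resolution of the completed structure sheaf $\widehat O$ (Cor.~2.4.2).
\end{itemize}
These statements are for coefficients in $\Q_p$. We apply them to the $\Q_p$-local system underlying $\rho$, with the form $Tr_{K/\Q_p}\circ q$. All the resulting sheaves are modules over $K\otimes_{\Q_p}K$, and we always take the orthogonal direct factor corresponding to the multiplication map $K\otimes_{\Q_p}K\to K$.

On \'etale charts of $\Y_0$ the monodromy of $\rho$ is unipotent. Thus (A) gives a filtered symmetric bundle $\overline D$ on $\Y_0$ which extends $D(\rho)$. Its graded pieces are the bundles $\gr^j$ of the introduction, and $\gr^{-j}$ is dual to $\gr^j$.

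It follows that the exponents of $D(\rho)$ along $b_h$ lie in $e_h^{-1}\Z$, so that none is congruent to $\frac12$ modulo $\Z$. By Deligne's theorem (\cite{D}, II.5.4) the extension of Def.~\ref{def} exists and is unique; by uniqueness it is defined over $K$. Its dual is an extension of the same kind. Therefore the form on $D(\rho)$ extends to a non-degenerate form on $V_\rho$.

Suppose that $\rho$ factors through the group $G$ of a finite covering $\pi:X\to Y$. Near a point of $X$ with local equations $t_h$ for the ramification divisors, ${\cal D}_{X/Y}^{-1/2}$ has the basis $\prod t_h^{k_h}$, $|k_h|<e_h/2$, over the completed local ring of $Y$, the $e_h$ being here the ramification indices. The residues on this basis are the $k_h/e_h$. Hence $V_\rho=(V\otimes\pi_*{\cal D}_{X/Y}^{-1/2})^G$, which is the twist of \cite{CNET}.

\subsection{The ramification invariant}

For $0\le h\le m$, consider the stack on which roots are extracted only along $b_{h+1},\dots,b_m$. Apply Def.~\ref{def} on this stack, and let $E^{(h)}$ be the pull-back of the result to $\Y_0$. These symmetric bundles agree over $U$. The bundle $E^{(0)}$ is $\overline D$, and $E^{(m)}$ is the pull-back of $V_\rho$. Put $I_h=E^{(h-1)}\cap E^{(h)}$.

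\begin{lemma}\label{local}
The sheaves $I_h$ and $E^{(h-1)}+E^{(h)}$ are locally free. The map $\det I_h\to\det E^{(h-1)}$ has divisor $d^{(h)}\beta_h$.
\end{lemma}

\Proof We may extend scalars to the complex numbers and work on a polydisc, with $x_i=t_i^{e_i}$ an equation of $b_i$. Deligne's extension on $Y$ is generated by the sections $\exp(\sum A_i\log x_i)v$, where $v$ is flat and the $A_i$ are the commuting residues. Let $N_i$ be the nilpotent part of $A_i$. Choose a basis $(v_\alpha)$ of common eigenvectors for the semisimple parts, with eigenvalues $k_i(\alpha)/e_i$.

The sections $f_\alpha=\exp(\sum N_i\log x_i)v_\alpha$ form a basis of $E^{(0)}$. The sections $\prod_{i\le h}t_i^{k_i(\alpha)}f_\alpha$ form a basis of $E^{(h)}$. So the intersection and the sum are free, and the order of the determinant along $\beta_h$ is $\sum_\alpha\max(k_h(\alpha),0)=d^{(h)}$.
\medskip

\noindent We define
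$$
R_t(\rho)=\prod_{h=1}^m d_t(I_h)\,d_t(E^{(h-1)})^{-1}\ .
$$
By the lemma $R_t(\rho)=1+R(\rho)t^2+\cdots$. It equals $1$ if all the $k_i(\alpha)$ vanish.

\begin{prop}\label{ram}
We have $w_t(V_\rho)=w_t(\overline D)R_t(\rho)$.
\end{prop}

\Proof By Lemma~\ref{local} the diagonal copy of $I_h$ is a lagrangian of $E^{(h)}\perp-E^{(h-1)}$. Apply Lemma~\ref{ML}~(i) to this bundle and to $E^{(h-1)}\perp-E^{(h-1)}$, and divide. This gives
$w_t(E^{(h)})=w_t(E^{(h-1)})\,d_t(I_h)\,d_t(E^{(h-1)})^{-1}$. Now take the product over $h$.

\section{The de Rham case}

\subsection{Roots of infinite order}

Let $\Y_\infty$ be the $v$-stack $\varprojlim_n\Y_n^\diamond$. A point of it with values in a perfectoid space $S$ is a map $S\to Y^{an}$ together with compatible roots of the pulled-back divisors $b_h$.

\begin{lemma}\label{coh}
The map $H^*(Y)\to H^*(\Y_\infty)$ is an isomorphism.
\end{lemma}

\Proof By the \v Cech spectral sequence it is enough to prove this over an affinoid $W\subset Y^{an}$ on which the $b_h$ have equations. Adjoining roots of these equations gives finite maps $\pi_n:W_n\to W$. The restriction of $\Y_n^\diamond$ is $[W_n/\Delta_n]$, where $\Delta_n$ is a finite \'etale group of odd order. Since $(\pi_{n*}\Z/2\Z)^{\Delta_n}=\Z/2\Z$, this stack has the same cohomology as $W$.

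The \v Cech nerve of $\varprojlim W_n\to\Y_\infty|_W$ is the inverse limit of the nerves at finite level. Its terms are limits of spatial diamonds, so cohomology commutes with the limit (\cite{Sc2}, Prop.~14.9). The lemma follows.
\medskip

Let $\Gamma$ be the image of $\rho$. By Abhyankar's lemma, the covering of $U$ defined by a finite quotient of $\Gamma$ extends to an \'etale covering of $\Y_n$ for large $n$. These extensions define a $\Gamma$-torsor on $\Y_\infty$, that is, a map $\Y_\infty\to B_\Gamma$. By Lemma~\ref{coh} the classes of Sect.~1.c pull back to classes $\varphi_t(\rho)$, $w_t(\rho)$ and $sp_t(\rho)$ on $Y$. For odd $p$ they are equally obtained from the $\overline\Gamma$-torsor on a finite level $\Y_n$, by Prop.~\ref{univ}~(ii).

Let ${\cal V}$ be the pull-back to $\Y_\infty$ of the universal bundle on $B_\Gamma$. By definition
\begin{equation}\label{phi}
w_t({\cal V})=\varphi_t(\rho)=w_t(V)\,w_t(\rho)\,sp_t(\rho)^{-1}\ .
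\end{equation}

\subsection{The Hodge-Tate filtration}

\begin{prop}\label{HT}
The bundle ${\cal V}$ has a finite increasing filtration by sub-bundles $F_j$, with $F_j^\perp=F_{-j-1}$, and there are isomorphisms
$$
F_j/F_{j-1}\cong\gr^j\otimes O(-j)\ .
$$
For $j=0$ this isomorphism is an isometry.
\end{prop}

\Proof Choose an \'etale chart $Y'\to\Y_0$. If $p$ is odd, let $b'$ be the inverse image of the root divisors, and shrink $Y'$ so that it has simple normal crossings. If $p=2$ the local system extends to $Y'$ and we take $b'$ empty. Let $L$ be the local system of $\rho$.

\smallskip
\noindent{\it Step 1: the pro-Kummer \'etale site.}
By (B) there is a natural map $\overline D\otimes\OB\to\widehat L\otimes\OB$. It is filtered and horizontal, and it respects the forms. In graded degree $0$ it gives
$$
\alpha:\ \bigoplus_j\gr^j\otimes\OC(-j)\longrightarrow\widehat L\otimes\OC\ .
$$
Both sides are locally free over $\OC$ of the same rank. Their forms are non-degenerate, on the left by (A). As $\alpha$ respects the forms, its determinant is a unit. So $\alpha$ is an isomorphism.

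The graded connections define complexes on the two sides, and $\alpha$ identifies them. By (C), the complex on the right is a resolution of $\widehat L\otimes\widehat O$. On the left, the graded connection of $\overline D$ sends $\gr^j$ into $\gr^{j-1}\otimes\Omega^1(\log b')$. Hence the terms of index at most $j$ form a subcomplex. By (C), the successive quotients of these subcomplexes are resolutions of the $\gr^j\otimes\widehat O(-j)$.

Taking $H^0$, we obtain a filtration $F_j$ of $\widehat L\otimes\widehat O$ with the required graded pieces. Since $\alpha$ respects the forms, $F_i$ is orthogonal to $F_j$ for $i+j<0$, and the form induced on $F_0/F_{-1}$ is that of $\gr^0$. Comparing ranks gives $F_j^\perp=F_{-j-1}$. The construction commutes with \'etale base change.

\smallskip
\noindent{\it Step 2: descent to $\Y_\infty$.}
Let $W\subset Y'^{an}$ be an affinoid with a smooth toric chart, so that $b'$ is the zero locus of a product of coordinates. Adjoin all roots of unity and all roots of the coordinates. This gives a Galois pro-Kummer \'etale covering, whose completion is an affinoid perfectoid space $\widetilde W$ (\cite{DLLZ2}, Sect.~6.1). Let $\Pi$ be its Galois group. By \cite{DLLZ2}, Thm.~5.4.4, Step~1 yields $\Pi$-equivariant sub-bundles and isomorphisms on $\widetilde W$.

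Let $Z$ be the part of $\Y_\infty\times_{\Y_0^\diamond}Y'^\diamond$ above $W$. Then $Z=[W_1/\Delta]$, where $W_1$ is obtained by adjoining only the roots of $p$-power order and $\Delta$ is its Galois group. (For $p=2$ we simply have $Z=W^\diamond$.) The geometric fibres of $\widetilde W\to W_1$ are orbits of $\ker(\Pi\to\Delta)$. Therefore the maps
$$
\widetilde W\longrightarrow Z\qquad\mbox{and}\qquad
\Pi\times\widetilde W\longrightarrow\widetilde W\times_Z\widetilde W
$$
are $v$-coverings.

The bundles ${\cal V}$ and $\gr^j\otimes O(-j)$ already exist on $Z$, and their pull-backs to $\widetilde W$ are the bundles of Step~1. The descent condition for a sub-bundle or a morphism is an equality on $\widetilde W\times_Z\widetilde W$. It can be tested on $\Pi\times\widetilde W$, where it is equivariance. So the filtration and the isomorphisms descend to $Z$.

\smallskip
\noindent{\it Step 3: gluing.}
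At each finite level of the tower, the supremum norm is attained at the Shilov points, and these lie above $U$. So a function on $\widetilde W$ which vanishes above $U$ is zero. Consequently sub-bundles and morphisms on $Z$ are determined by their restrictions to $U$. Over $U$ the objects of Step~1 are defined globally. Hence the local constructions glue.

\subsection{Proof of Theorem~\ref{main} and Corollary~\ref{embed}}

\begin{lemma}\label{tate}
On ${\rm Spd}\,K$ we have $c_1(O(1))=c$.
\end{lemma}

\Proof Write the cyclotomic character as $\omega\psi$, where $\omega$ has finite order and $\psi$ takes values in $1+2p\Z_p$. The line bundle defined by $\omega$ is trivial by Hilbert's Theorem~90. If $p$ is odd, $\psi$ is the square of a continuous character, and the class vanishes.

If $p=2$, write $\psi=5^a$ with $a:G_K\to\Z_2$. The element $r=\sqrt5$ is a principal unit, so $\sigma\mapsto r^{a(\sigma)}$ is a continuous square root of the cocycle $\psi$. Its coboundary is $(\sigma,\tau)\mapsto(\sigma r/r)^{a(\tau)}$. Modulo $2$, the character $a$ corresponds to $K(\sqrt2)$. So the class is $(5)\cup(2)$.
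\medskip

Apply Lemma~\ref{ML}~(ii) to ${\rm Fil}^1\subset\overline D$ and to $F_{-1}\subset{\cal V}$. Using Prop.~\ref{HT} and the duality between $\gr^j$ and $\gr^{-j}$, we obtain on $\Y_\infty$
$$
w_t(\overline D)=w_t(\gr^0)\prod_{j>0}d_t(\gr^j)\ ,\qquad
w_t({\cal V})=w_t(\gr^0)\prod_{j>0}d_t(\gr^j\otimes O(j))\ .
$$
By Lemma~\ref{tate}, a Chern root $x$ of $\gr^j$ contributes to the quotient of these classes the factor
$$
\frac{1+(-1)t+(x+jc)t^2}{1+(-1)t+xt^2}=1+\frac{jc\,t^2}{1+xt^2}\ .
$$
Here we have used that $c\cup(-1)=0$, as $K$ has cohomological dimension $2$. For the same reason $c^2=0$. Hence the product of these factors is $h_t(\rho)$, and $h_t(\rho)^2=1$. So
$$
w_t(\overline D)=w_t({\cal V})\,h_t(\rho)\ .
$$
By Lemma~\ref{coh} this is an equality on $Y$. Together with (\ref{phi}) and Prop.~\ref{ram} it proves the formula for $w_t(V_\rho)$. Statements (i) and (ii) follow because $sp_1=0$.

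In the situation of Cor.~\ref{embed}, Hensel's lemma shows that $\Gamma$ lies in the image of the integral points of the spin group of $\Lambda$. So the determinant and the spinor norm are trivial on $\Gamma$, and $\widetilde\Gamma$ is the pull-back of the finite spin covering. The corollary now follows from Prop.~\ref{univ}~(i) and Thm.~\ref{main}~(ii).

\section{Isometry classes}

In this section $p$ is odd. We prove Thm.~\ref{isom}, using the results above with $Y=U$.

\subsection{Proof of Theorem~\ref{isom} (i)}

Let $H$ be the completed residue field of the point and let $C$ be the completion of $\overline H$. Let $S$ be a Sylow pro-$2$-subgroup of $G_H$, with fixed field $H'$. By the Ax-Sen-Tate theorem, $C^S$ is the completion $\widehat H'$.

The kernel of $\Gamma_\Lambda\to\overline\Gamma$ is pro-$p$. So $\rho(S)$ and $\rho'(S)$ are finite, and both map isomorphically onto $\overline\rho(S)$. By the Schur-Zassenhaus theorem, $\rho|_S$ and $\rho'|_S$ are conjugate in $\Gamma_\Lambda$. Hence the Fr\"ohlich twists
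$$
T=(V\otimes_KC)^{S}\quad\mbox{for }\rho\ ,\qquad
T'=(V\otimes_KC)^{S}\quad\mbox{for }\rho'
$$
are isometric quadratic spaces over $\widehat H'$. By Hilbert's Theorem~90 they have dimension $\dim V$.

The fibre of the filtration of Prop.~\ref{HT} is an $S$-stable filtration of $T\otimes_{\widehat H'}C$. It is therefore defined over $\widehat H'$. Its middle quotient is $(\gr^0\otimes C)^S=\gr^0\otimes\widehat H'$. Thus $T$ is Witt equivalent to $\gr^0\otimes\widehat H'$. The Hodge filtration shows that $D(\rho)\otimes\widehat H'$ is Witt equivalent to the same space. As the ranks agree, $T\cong D(\rho)\otimes\widehat H'$. The same holds for $\rho'$.

So $D(\rho)$ and $D(\rho')$ are isometric over $\widehat H'$. The variety of isometries is smooth and $H'$ is henselian, so they are isometric over $H'$. They are then isometric over a finite extension of $H$ of odd degree, and hence over $H$ by Springer's theorem.

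\subsection{Proof of Theorem~\ref{isom} (ii)}

Let $F=K(U)$ and let $\phi$ be the Witt class of $D(\rho)\perp-D(\rho')$ over $F$. By Thm.~\ref{main} and Prop.~\ref{univ}~(ii), the two forms have the same rank and the same Hasse-Witt classes. So $\phi\in I^3(F)$ by Merkurjev's theorem. The field $F$ has cohomological dimension $3$, so the Arason invariant $e_3:I^3(F)\to H^3(F)$ is injective. It remains to show that $\xi=e_3(\phi)$ vanishes.

Let ${\cal X}$ be a regular proper model of $F$ over the integers of $K$, on which the closures of the points outside $U$ are pairwise disjoint. By Kato (\cite{Ka}, Prop.~5.2), the residue maps form a complex
$$
H^3(F)\longrightarrow\bigoplus_{x\in{\cal X}^{(1)}}H^2(k(x))\longrightarrow
\bigoplus_{z\in{\cal X}^{(2)}}H^1(k(z))\ ,
$$
whose first arrow is injective. We check that every residue of $\xi$ is zero.

If $x$ is vertical, the completion $F_x$ is the completed residue field of a point of the Berkovich space of $U$, so the residue vanishes by (i). If $x\in U$, it vanishes because both forms extend to symmetric bundles near $x$.

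Finally let $x$ be a point of the generic fibre outside $U$, and let $z$ be the closed point in its closure. All other residues of $\xi$ along curves through $z$ are zero. So the residue at $x$ has trivial image in $H^1(k(z))$. The field $k(x)$ is $p$-adic and the map $H^2(k(x))\to H^1(k(z))$ is its invariant map, which is injective. So this residue vanishes too, and $\xi=0$.

For the last assertion, pass to an \'etale covering of $U$ of odd degree on which $\overline\rho$ takes values in a Sylow $2$-subgroup of $\overline\Gamma$. Lift this subgroup to $\Gamma_\Lambda$. This gives a representation $\rho'$ of finite image which is congruent to $\rho$.

\section{Arbitrary continuous representations}

We prove Thm.~\ref{all}. Let $K_\infty$ be the completion of $K(\mu_{p^\infty})$. It is a finite Galois extension of $K_c$. We use the sheaf $\OC$ with no boundary, on the pro-\'etale site of $U^{an}$.

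For any $p$-adic local system $L$, Liu and Zhu (\cite{LZ}, Thm.~2.1) show that the direct image ${\cal H}(L)$ of $\widehat L\otimes\OC$ on $U^{an}_{K_\infty}$ is a vector bundle with a semilinear Galois action. They also show that ${\cal H}$ is a tensor functor and that the natural map
\begin{equation}\label{simpson}
{\cal H}(L)\otimes\OC\longrightarrow\widehat L\otimes\OC
\end{equation}
is an isomorphism. We take for $L$ the local system of $\rho$, with the convention of Sect.~2.a on coefficients. Descent from $K_\infty$ to $K_c$ gives the symmetric bundle $H_\rho$, and (\ref{simpson}) descends to an isometry over $K_c$. If $\rho$ has finite image, $H_\rho$ is the base change of the Fr\"ohlich twist.

The sheaf $\OC$ is the algebra of polynomial functions on the affine bundle $f:{\cal T}\to U^\diamond_{K_c}$ of splittings of Faltings' extension (\cite{LZ}, Sect.~2.1). So (\ref{simpson}) gives an isometry $f^*H_\rho\cong f^*{\cal V}$, where ${\cal V}$ is the bundle of Sect.~3.a for $Y=U$.

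Locally for the $v$-topology, ${\cal T}$ is an affine space over the base, hence an increasing union of relative polydiscs. As $p$ is odd, these are acyclic for $\Z/2\Z$ (\cite{Hu}, Sect.~3.9). Therefore $f^*$ is an isomorphism on cohomology and $w_t(H_\rho)=w_t({\cal V})$. Equation (\ref{phi}), which does not use the de Rham hypothesis, gives the formula.

Lastly, $U^\diamond_{K_c}\to U^\diamond$ is a torsor under a pro-$p$ group. By the Hochschild-Serre spectral sequence, $H^*(U)$ is the ring of invariants of this group in $H^*(U^{an}_{K_c})$. This completes the proof.

\end{document}
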